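\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Li}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\co}{\mathbb C}
\newcommand{\cs}{\mbox{\upshape C}\ensuremath{{}^*}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\id}{\mathrm{id}}
\newcommand{\muev}{\mu_{\mathrm{ev}}}
\newcommand{\muodd}{\mu_{\mathrm{odd}}}
\newcommand{\Szymanski}{Szyma{\'n}ski}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Index}{Index}
\numberwithin{equation}{section}

\begin{document}

\title{A Rotation Argument\\ for Quantum Euclidean Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
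\maketitle

\begin{abstract}
The quantum Euclidean spheres $S^d_q$ carry explicit idempotents, unitaries
and $1$-summable Fredholm modules which, by a theorem of Hawkins and Landi,
generate their $K$-theory and $K$-homology. We give a short proof of this
theorem from the defining relations. Once a classical point $\chi$ of $S^d_q$
is chosen, $\C(S^{d+2}_q)$ is obtained from $\C(S^d_q)$ by adjoining an
isometry $S$ subject only to $aS=\chi(a)S$. One rotation of a $2\times2$
matrix then shows that the inclusion is a $KK$-equivalence. This treats even
and odd spheres, $K$-theory and $K$-homology, all at once. It needs no graph
algebras, classification of representations, exact sequences or universal
coefficient theorem.
\end{abstract}

\section{Introduction}

Quantum spheres have long been a testing ground for noncommutative geometry,
because their invariants can be written down by hand. This paper concerns the
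quantum Euclidean spheres $S^d_q$, which go back to \cite{FRT} and which in
odd dimensions agree with the spheres of \cite{VS}. Each is described by a
$*$-algebra $A(S^d_q)$, given by generators and relations, and by its
enveloping \cs-algebra $\C(S^d_q)$. As in \cite{HL}, the parameter $q$ is real,
of either sign, with $\abs q>1$. The range $0<\abs q<1$ gives the same algebras.

Hawkins and Landi \cite{HL} considered a self-adjoint idempotent $e_{(2n)}$
over $A(S^{2n}_q)$, a unitary $V_{(2n+1)}$ over $A(S^{2n+1}_q)$, and
$1$-summable Fredholm modules $\varepsilon$, $\muev$ and $\muodd$, the last of
which comes from an unbounded operator $D$. All of these are defined below.
Their main theorem says that these classes are free generators. That is, for
$n\geq1$,
\begin{equation}\label{main.even}
\begin{aligned}
K_0[\C(S^{2n}_q)]&=\Z[1]\oplus\Z[e_{(2n)}], &\qquad K_1[\C(S^{2n}_q)]&=0,\\
K^0[\C(S^{2n}_q)]&=\Z[\varepsilon]\oplus\Z[\muev], & K^1[\C(S^{2n}_q)]&=0,
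\end{aligned}
\end{equation}
and for $n\geq0$,
\begin{equation}\label{main.odd}
\begin{aligned}
K_0[\C(S^{2n+1}_q)]&=\Z[1], &\qquad K_1[\C(S^{2n+1}_q)]&=\Z[V_{(2n+1)}],\\
K^0[\C(S^{2n+1}_q)]&=\Z[\varepsilon], & K^1[\C(S^{2n+1}_q)]&=\Z[\muodd].
\end{aligned}
\end{equation}
The pairings, obtained from explicit Chern characters, are
\begin{equation}\label{main.pair}
\begin{gathered}
\langle\varepsilon,1\rangle=1,\qquad
\langle\varepsilon,e_{(2n)}\rangle=2^{n-1},\qquad
\langle\muev,1\rangle=0,\\
\langle\muev,e_{(2n)}\rangle=(-1)^n,\qquad
\langle\muodd,V_{(2n+1)}\rangle=(-1)^{n+1}.
\end{gathered}
\end{equation}

The pairings come down to geometric series. The hard part is to show that
the groups contain nothing else. For this, \cite{HL} appeals to the theorem of
Hong and \Szymanski\ \cite{HS02} that $\C(S^d_q)$ is a graph algebra (see also
the review \cite{DAn}), and then to the computation of $K$-theory and
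$K$-homology for graph algebras (see \cite{RS,Cri}).

The shortest earlier route that we know uses the quantum double suspension of
\cite{HS02,HS08}. After a change of generators, one identifies an ideal and
obtains an extension
\begin{equation}\label{ext}
0\to\C(S^d_q)\otimes\mathcal K\to\C(S^{d+2}_q)\to\C(S^1)\to0 .
\end{equation}
One then computes its index map and solves the six-term sequence, keeping track
of the class of the unit (compare \cite[Proposition 4.1]{HS08} and \cite{BBS}).
The $K$-homology takes a further exact sequence or, as in \cite{CP07}, the
universal coefficient theorem. A $KK$-equivalence of the odd spheres with the
circle has been deduced afterwards from the known groups
\cite[Remark 5.8]{CP02}.

In the present paper everything after the change of generators is replaced by
one explicit homotopy, the matrix \eqref{rotation}. What makes this possible is
the observation that a classical point of $S^d_q$ exhibits $\C(S^{d+2}_q)$ as a
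Toeplitz algebra over $\C(S^d_q)$. The techniques on either side of this
observation are borrowed. The change of generators follows \cite{HS08}, the
rotation is the one used for Toeplitz algebras in \cite{Cun,Pim}, and the
concluding trace computations are those of \cite{HL}. Each is carried out here
in full. We quote only the formal properties of $KK$-theory, the $K$-groups of
a point and a circle, and the index formula for $1$-summable Fredholm modules.

\section{Quantum Euclidean Spheres}

Put $t:=q^{-1}$, so that $0<\abs t<1$. For $d\geq0$ let $m=\lceil d/2\rceil$.
The unital $*$-algebra $A(S^d_q)$ has generators $x_0,\dots,x_m$. With the
notation $s_i:=x_0^*x_0+\dots+x_i^*x_i$, they obey the homogeneous relations
\begin{subequations}\label{core}
\begin{gather}
x_0=x_0^*\quad(d\text{ even}),\qquad x_0=0\quad(d\text{ odd}),\\
x_ix_j=qx_jx_i,\qquad x_i^*x_j=qx_jx_i^*,\qquad 0\leq i<j\leq m,
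\label{core1}\\
s_{i-1}+x_i^*x_i=t^2s_{i-1}+x_ix_i^*,\qquad 1\leq i\leq m,
\label{core2}
\end{gather}
\end{subequations}
and the sphere relation
\begin{equation}\label{radius}
s_m=1 .
\end{equation}
The last relation makes every $x_i$ a contraction in any representation. So the
enveloping \cs-algebra $\C(S^d_q)$ exists, and its unital homomorphisms to a
\cs-algebra correspond to solutions of \eqref{core} and \eqref{radius} there.
(All our homomorphisms preserve adjoints.)

The elements $q^{i-m}x_i^*$ satisfy the relations for the parameter $1/q$, with
$q^{2(i-m)}s_i$ in place of $s_i$. This substitution is an isomorphism
$A(S^d_{1/q})\cong A(S^d_q)$, and it carries all our results over to
$0<\abs q<1$.

The two lowest spheres are undeformed: $\C(S^0_q)=\co^2$ and
$\C(S^1_q)=\C(S^1)$. For $d\geq1$ there is a circle of characters,
\begin{equation}\label{points}
\chi_\lambda(x_m)=\lambda,\qquad \chi_\lambda(x_i)=0\quad(i<m),\qquad
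\abs\lambda=1 .
\end{equation}
Thus every sphere has a classical point.

\subsection{Idempotents and Unitaries}

Starting from $u_{(0)}=x_0$ on even spheres and from $V_{(1)}=x_1$ on odd
spheres, define matrices of size $2^i$ by
\begin{equation}\label{matrices}
u_{(2i)}=\begin{pmatrix}t\,u_{(2i-2)}&x_i\\ x_i^*&-u_{(2i-2)}\end{pmatrix},
\qquad
V_{(2i+1)}=\begin{pmatrix}x_{i+1}&t\,V_{(2i-1)}\\
-V_{(2i-1)}^*&x_{i+1}^*\end{pmatrix}.
\end{equation}
One calculation serves for both. Let $W$ be a square matrix whose entries are
linear in the $x_k$ and $x_k^*$ with $k<i$, and suppose that
$WW^*=W^*W=s_{i-1}$. By \eqref{core1} we have $x_iW=tWx_i$ and
$x_iW^*=tW^*x_i$. Hence, for
\[
X=\begin{pmatrix}x_i&tW\\-W^*&x_i^*\end{pmatrix},
\]
the off-diagonal blocks of $XX^*$ and $X^*X$ vanish. The diagonal blocks are
the two sides of \eqref{core2}, so $XX^*=X^*X=s_i$.

Passing from $W$ to $X$ is the recursion for $V$. For self-adjoint $W$ it is
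also the recursion for $u$, up to an exchange of the two block columns. By
induction and \eqref{radius}, $V_{(2n+1)}$ is a unitary over $A(S^{2n+1}_q)$
and $u_{(2n)}$ is a self-adjoint unitary over $A(S^{2n}_q)$. The latter gives
the self-adjoint idempotent
\[
e_{(2n)}:=\tfrac12(1+u_{(2n)}).
\]

\section{Structure and Representations}\label{se:structure}

Fix $d\geq0$, and write $\A:=\C(S^d_q)$ and $\B:=\C(S^{d+2}_q)$. We keep the
names $x_0,\dots,x_m$ for the generators of $\A$ and call those of $\B$
$y_0,\dots,y_m,z^*$. Let $s:=\sum_iy_i^*y_i$. The relations of $\B$ say that
the $y_i$ satisfy \eqref{core} and that
\begin{equation}\label{top}
yz=t\,zy,\qquad zz^*=1-s,\qquad z^*z=1-t^2s,
\end{equation}
where $y$ stands for any of the $y_i$ or $y_i^*$.

Choose a character $\chi$ of $\A$. By a \emph{$\chi$-pair} in a unital
\cs-algebra $\M$ we mean a unital homomorphism $f:\A\to\M$ together with an
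element $v\in\M$ such that
\begin{equation}\label{pair}
v^*v=1,\qquad f(a)v=\chi(a)v\quad\text{for all }a\in\A .
\end{equation}
We shall see that these relations can replace \eqref{top}:
\begin{quote}\itshape
The algebra $\B$ is generated by a $\chi$-pair $(\iota,S)$. For every
$\chi$-pair $(f,v)$ in $\M$ there is a unique homomorphism
$\pi_{f,v}:\B\to\M$ with $\pi_{f,v}\circ\iota=f$ and $\pi_{f,v}(S)=v$.
\end{quote}
The polar decomposition and the series in the proof are those used by Hong and
\Szymanski\ for quantum balls \cite[Theorem 3.1]{HS08}. There the smaller
algebra is mapped into a corner of the larger one. We use $\chi$ to fill the
complementary corner.

\bigskip
We first construct the pair. By \eqref{top}, $0\leq s\leq1$, and so
$z^*z\geq1-t^2>0$. Therefore $\B$ contains the isometry and the projection
\[
S:=z(z^*z)^{-1/2},\qquad p:=1-SS^* .
\]
Taking adjoints in $y^*z=t\,zy^*$ gives $z^*y=t\,yz^*$, so each $y$ commutes
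with $z^*z$. It follows that $yS=t\,Sy$ and $S^*y=t\,yS^*$, whence
\begin{equation}\label{commute}
ySS^*=t\,SyS^*=SS^*y .
\end{equation}
Thus $p$ commutes with each $y$. Also $pz=0$, so $ps=p$. The elements $py_i$
therefore satisfy \eqref{core} and \eqref{radius} in $p\B p$, and define a
homomorphism $\phi:\A\to p\B p$ with $\phi(x_i)=py_i$ and $\phi(1)=p$. Set
\begin{equation}\label{iota}
\iota(a):=\phi(a)+\chi(a)SS^* .
\end{equation}
Since $pS=0$, this is a unital homomorphism and $(\iota,S)$ is a $\chi$-pair.

By \eqref{commute}, $y_i=p\,\iota(x_i)+t\,Sy_iS^*$. Iterating this, and
recalling the definition of $S$, we obtain
\begin{equation}\label{recover}
y_i=\sum_{k=0}^\infty t^kS^kp\,\iota(x_i)S^{*k},\qquad z=S(1-t^2s)^{1/2},
\end{equation}
with convergence in norm. So $\iota(\A)$ and $S$ generate $\B$, which also
gives the uniqueness of $\pi_{f,v}$.

\bigskip
For existence, we read \eqref{recover} as a definition. Let $(f,v)$ be a
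$\chi$-pair and put $r:=1-vv^*$. From \eqref{pair} and its adjoint,
$f(a)vv^*=\chi(a)vv^*=vv^*f(a)$, so $r$ commutes with $f(\A)$. As $rv=0$, the
maps
\[
f_k(a):=v^kr\,f(a)\,v^{*k},\qquad k\geq0,
\]
are homomorphisms with mutually orthogonal ranges. The elements
$Y_i:=\sum_kt^kf_k(x_i)$ then satisfy the homogeneous relations \eqref{core},
and
\[
\sigma:=\sum_iY_i^*Y_i=\sum_kt^{2k}f_k(1)=r+t^2v\sigma v^*
\]
is a positive contraction commuting with them. Because $f_0(a)v=0$ and
$f_{k+1}(a)v=vf_k(a)$, we have $Yv=t\,vY$ whenever $Y$ is one of the $Y_i$ or
$Y_i^*$. Hence $Z:=v(1-t^2\sigma)^{1/2}$ satisfies
\[
YZ=t\,ZY,\qquad ZZ^*=vv^*-t^2v\sigma v^*=1-\sigma,\qquad Z^*Z=1-t^2\sigma .
\]
These are the relations \eqref{top}, so there is a unital homomorphism
$\B\to\M$ with $y_i\mapsto Y_i$ and $z\mapsto Z$. It sends $S$ to $v$, and it
sends $\iota(x_i)$ to
\[
rY_i+\chi(x_i)vv^*=rf(x_i)+vv^*f(x_i)=f(x_i).
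\]
This is the required $\pi_{f,v}$, and the universal property is proved.

\bigskip
The representations that we need are a special case. On $\ell^2(\N)$, with
basis $\ket0,\ket1,\dots$, let
\[
T\ket k=\ket{k+1},\qquad Q\ket k=t^k\ket k,\qquad
L\ket k=(1-t^{2k})^{1/2}\ket{k-1}.
\]
A unital representation $\rho$ of $\A$ on $\Hi$ gives a $\chi$-pair
$(\rho\oplus\chi\oplus\chi\oplus\cdots,\,1\otimes T)$ on
$\Hi\otimes\ell^2(\N)$, where $\chi$ acts by scalars. By \eqref{recover}, the
resulting representation $\Sigma\rho$ of $\B$ is
\begin{equation}\label{susp}
\Sigma\rho(y_i)=\rho(x_i)\otimes Q,\qquad \Sigma\rho(z^*)=1\otimes L .
\end{equation}
Note that $Q$ is trace class, with
\begin{equation}\label{traces}
\Tr Q=(1-t)^{-1},\qquad \Tr Q^2=(1-t^2)^{-1}.
\end{equation}

\subsection{Even Sphere Representations}

Apply \eqref{susp} $n$ times to the two points $x_0=\pm1$ of $S^0_q$. This
gives two representations $\psi_\pm$ of $\C(S^{2n}_q)$ on
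$\ell^2(\N)^{\otimes n}$,
\begin{equation}\label{rep.even}
\psi_\pm(x_0)=\pm Q^{\otimes n},\qquad
\psi_\pm(x_i)=L_i:=1^{\otimes(i-1)}\otimes L\otimes Q^{\otimes(n-i)},
\end{equation}
for $i=1,\dots,n$. They are called $\psi^{(2n)}_\pm$ in \cite{HL}.

\subsection{Odd Sphere Representations}

Start instead from the representation of $\C(S^1)$ by the bilateral shift
$U\ket k=\ket{k+1}$ on $\ell^2(\Z)$. After $n$ steps we reach a representation
$\psi$ of $\C(S^{2n+1}_q)$ on $\ell^2(\Z)\otimes\ell^2(\N)^{\otimes n}$,
\begin{equation}\label{rep.odd}
\psi(x_1)=U\otimes Q^{\otimes n},\qquad \psi(x_{i+1})=1\otimes L_i,
\end{equation}
for $i=1,\dots,n$. This is the direct integral of the representations
$\psi^{(2n+1)}_\lambda$ of \cite{HL}, written in the Fourier basis.

\section{$K$-homology and $K$-theory}

We first find the groups, then construct the Fredholm modules, and finally pair
these with the matrices \eqref{matrices}.

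Let us recall what we need of $KK$-theory \cite{Kas}, \cite[\S\S17--18]{Bla}.
The groups $KK(\B,\M)$ are the morphisms of a category whose objects are
separable \cs-algebras, and an invertible morphism induces isomorphisms of both
$K$-theory and $K$-homology. A homomorphism $g$ has a class $[g]$, and composing
with $[g]$ amounts to pulling back or pushing forward along $g$.

Let $E$ be a countably generated Hilbert $\M$-module, and let
$\pi,\pi':\B\to\Li(E)$ be homomorphisms, not necessarily unital, which agree
modulo compact operators. The Kasparov module
$\bigl(E\oplus E,\pi\oplus\pi',
\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)\bigr)$
defines a class $[\pi,\pi']\in KK(\B,\M)$, which is constant along pointwise
norm-continuous paths of such pairs. Degenerate summands contribute nothing, so
\begin{equation}\label{cancel}
[g\oplus\omega,\,0\oplus\omega]=[g]
\end{equation}
for any homomorphisms $g:\B\to\M$ and $\omega:\B\to\Li(E)$.

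\subsection{The Rotation}

In the notation of Section~\ref{se:structure}, we claim that \emph{the
homomorphism $\iota:\A\to\B$ is a $KK$-equivalence}. In view of \eqref{pair},
this is an instance of a general property of Toeplitz algebras, established by
Pimsner \cite{Pim} for correspondences and by Khoshkam and Skandalis \cite{KS}
for endomorphisms. Here the endomorphism is $a\mapsto\chi(a)1$. In this case
Pimsner's homotopy, which descends from Cuntz's proof of Bott periodicity
\cite{Cun}, takes only a few lines.

Let $\M$ be either $\A$ or $\B$. Let $T$ be the shift on the Hilbert module
$\ell^2(\N,\M)$, and let $w:\M\to\ell^2(\N,\M)$ be the inclusion of the zeroth
coordinate, so that $w^*w=1$ and $T^*w=0$. The $\chi$-pair $(\chi,T)$ gives an
action $\omega:=\pi_{\chi,T}$ of $\B$ on $\ell^2(\N,\M)$. We write operators on
\[
E_\M:=\M\oplus\ell^2(\N,\M)
\]
as $2\times2$ matrices. Since $\M$ is unital, any such operator with zero
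second column is compact.

On $E_\A$ we have the $\chi$-pair $(\id_\A\oplus\chi,v_0)$, where
$v_0:=\bigl(\begin{smallmatrix}0&0\\w&T\end{smallmatrix}\bigr)$. On the
generators $\iota(a)$ and $S$, the associated homomorphism differs from
$0\oplus\omega$ only in the first column. The two therefore agree modulo
compact operators on all of $\B$, and define a class
\[
\beta:=[\pi_{\id_\A\oplus\chi,\,v_0},\,0\oplus\omega]\in KK(\B,\A).
\]
Its pull-back and push-forward along $\iota$ are
\[
\iota^*\beta=[\id_\A\oplus\chi,\,0\oplus\chi]=[\id_\A],\qquad
\iota_*\beta=[\pi_{\iota\oplus\chi,\,v_0},\,0\oplus\omega].
\]

The push-forward lives on $E_\B$, where the isometry $S$ is at our disposal.
There we put
\begin{equation}\label{rotation}
v_\theta:=\begin{pmatrix}S\sin\theta&0\\ w\cos\theta&T\end{pmatrix},
\qquad 0\leq\theta\leq\tfrac\pi2 .
\end{equation}
Each $v_\theta$ is an isometry, and $(\iota\oplus\chi,v_\theta)$ is a
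$\chi$-pair because $\iota(a)S=\chi(a)S$. The homomorphisms
$\pi_{\iota\oplus\chi,\,v_\theta}$ are pointwise norm-continuous in $\theta$
and agree with $0\oplus\omega$ modulo compact operators, since both statements
hold on the generators. At $\theta=\pi/2$ the pair is
$(\iota\oplus\chi,S\oplus T)$, whose homomorphism is $\id_\B\oplus\omega$. So
by \eqref{cancel},
\[
\iota_*\beta=[\id_\B\oplus\omega,\,0\oplus\omega]=[\id_\B].
\]
Thus $\beta$ is inverse to $[\iota]$, as claimed.

By induction, $\C(S^{2n}_q)$ is $KK$-equivalent to $\co^2$ and
$\C(S^{2n+1}_q)$ is $KK$-equivalent to $\C(S^1)$. The groups are therefore
\begin{equation}\label{groups}
\begin{aligned}
K_0\cong K^0&\cong\Z^2, &\quad K_1=K^1&=0 &\qquad&\text{for }\C(S^{2n}_q),\\
K_0\cong K^0&\cong\Z, & K_1\cong K^1&\cong\Z &&\text{for }\C(S^{2n+1}_q).
\end{aligned}
\end{equation}

\subsection{$K$-homology}

We shall use Connes' index formula \cite[IV.1]{Con} in its two lowest degrees,
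with the normalizations of \cite{HL}. The higher components of the Chern
character of a Fredholm module come from the lowest one by periodicity.

Two representations $\pi_\pm$ of a $*$-algebra on the same Hilbert space, with
$\pi_+(a)-\pi_-(a)$ always trace class, form an even $1$-summable Fredholm
module $\mu$. It has representation $\pi_+\oplus\pi_-$, grading $1\oplus(-1)$
and operator $F=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. Its
Chern character in degree $0$ is a trace, which gives the pairing with a
self-adjoint idempotent $e$:
\begin{equation}\label{index.even}
\ch^0(\mu)(a)=\Tr[\pi_+(a)-\pi_-(a)],\qquad
\langle\mu,e\rangle=\ch^0(\mu)(\ch_0e).
\end{equation}
Here $\ch_0e:=\tr e$ is the sum of the diagonal entries.

A unital representation $\pi$ and a projection $P$, with $[P,\pi(a)]$ always
trace class, form an odd $1$-summable Fredholm module $\mu$ with $F=2P-1$. Its
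Chern character in degree $1$ is a cyclic (hence antisymmetric) cocycle
$\varphi$, which gives the pairing with a unitary $V$:
\begin{equation}\label{index.odd}
\begin{gathered}
\varphi(a,b)=\tfrac12\Tr\bigl(\pi(a)[F,\pi(b)]\bigr),\\
\langle\mu,V\rangle:=\Index P\pi(V)P=\varphi(\ch_{\frac12}V).
\end{gathered}
\end{equation}
Here $\ch_{\frac12}V:=\frac12\sum_c(c\otimes c^*-c^*\otimes c)$, the sum
running over the entries $c$ of $V$.

The simplest example is a classical point. The pair $(\chi_\lambda,0)$ on
$\co$ is an even module $\varepsilon$ with $\ch^0(\varepsilon)=\chi_\lambda$.
Its class is $[\chi_\lambda]\in K^0[\C(S^d_q)]$, which does not depend on
$\lambda$ because the characters \eqref{points} are homotopic.

\subsubsection{Fredholm Modules for Even Spheres}

By \eqref{rep.even}, $\psi_+$ and $\psi_-$ coincide on $x_1,\dots,x_n$ and
differ on $x_0$ by the trace class operator $2Q^{\otimes n}$. Since the trace
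class is a $*$-ideal, their difference is trace class on all of $A(S^{2n}_q)$.
They thus form a $1$-summable module $\muev$, with
$\ch^0(\muev)=\Tr\circ(\psi_+-\psi_-)$. By \eqref{traces},
\begin{equation}\label{value.even}
\ch^0(\muev)(1)=0,\qquad \ch^0(\muev)(x_0)=2(1-t)^{-n}.
\end{equation}

\subsubsection{Fredholm Modules for Odd Spheres}

On the Hilbert space of \eqref{rep.odd}, let $D$ be the self-adjoint operator
$D(\ket k\otimes\xi)=k\,\ket k\otimes\xi$, $k\in\Z$. This is the Fourier
transform of $\lambda\frac{d}{d\lambda}$ on the circle. The generators and
their adjoints preserve its domain, and
\[
[D,\psi(x_1)]=\psi(x_1),\qquad [D,\psi(x_i)]=0\quad(i>1).
\]
By the Leibniz rule, $D$ has bounded commutators with all of $A(S^{2n+1}_q)$.
For $n\geq1$ its kernel is infinite-dimensional, so its resolvent is not
compact.

Let $P$ be the projection onto the subspace where $D>0$. It commutes with
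$\psi(x_i)$ for $i>1$, while
\[
[P,\psi(x_1)]=\ket1\bra0\otimes Q^{\otimes n}
\]
is trace class. By the Leibniz rule again, $\psi$ and $P$ form a $1$-summable
module $\muodd$ over $A(S^{2n+1}_q)$. Its cocycle \eqref{index.odd} satisfies
\begin{equation}\label{value.odd}
\varphi(x_1^*,x_1)=\Tr\bigl(\ket0\bra0\otimes(Q^2)^{\otimes n}\bigr)
=(1-t^2)^{-n}.
\end{equation}
For both $\muev$ and $\muodd$, the commutators with $F$ remain compact on the
\cs-algebra by continuity, so we do obtain $K$-homology classes.

\subsection{$K$-theory for Even Spheres}

Each step of \eqref{matrices} multiplies $\tr u$ by $t-1$, so
\[
\ch_0e_{(2n)}=2^{n-1}+\tfrac12(t-1)^nx_0 .
\]
For $n\geq1$ we have $\chi_\lambda(x_0)=0$. Together with \eqref{index.even}
and \eqref{value.even}, this gives the pairings\footnote{The table in the arXiv
version of \cite{HL} has $0$ in the upper right corner, although the value
$2^{n-1}$ is computed just before it. The determinant is unaffected.}
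\[
\begin{array}{c|cc}
 & [1] & [e_{(2n)}]\\ \hline
{}[\varepsilon] & 1 & 2^{n-1}\\
{}[\muev] & 0 & (-1)^n
\end{array}
\]
By \eqref{groups}, we may choose bases of $K^0\cong\Z^2$ and $K_0\cong\Z^2$.
The table is then a product of three integer $2\times2$ matrices: the
coordinates of $[\varepsilon],[\muev]$, the pairing of the two bases, and the
coordinates of $[1],[e_{(2n)}]$. Its determinant is $\pm1$, so each factor is
invertible over $\Z$. Hence both pairs of classes are bases, which proves
\eqref{main.even}.

\subsection{$K$-theory for Odd Spheres}

The expression $c\otimes c^*-c^*\otimes c$ changes sign under $c\mapsto c^*$
and scales quadratically with real multiples of $c$. In \eqref{matrices}, the
contributions of the two diagonal blocks of $V$ to $\ch_{\frac12}$ therefore
cancel. The other two blocks contribute $t^2$ and $-1$ times the previous
character. So
\[
\ch_{\frac12}V_{(2n+1)}
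=\tfrac12(t^2-1)^n\,(x_1\otimes x_1^*-x_1^*\otimes x_1),
\]
and by \eqref{index.odd} and \eqref{value.odd},
\[
\langle\muodd,V_{(2n+1)}\rangle=-(t^2-1)^n\varphi(x_1^*,x_1)=(-1)^{n+1}.
\]
Also $\langle\varepsilon,1\rangle=\chi_\lambda(1)=1$. By \eqref{groups} all
four groups are infinite cyclic, and an element of such a group which has a
pairing equal to $\pm1$ is a generator. This proves \eqref{main.odd} and the
remaining part of \eqref{main.pair}, and completes the proof of the theorem.

\section{Final remarks}

The map $\iota$ shows where the Fredholm modules come from. Since
$\Sigma\rho\circ\iota=\rho\oplus\chi\oplus\chi\oplus\cdots$, the pull-back of
$\muev$ or $\muodd$ along $\iota$ is the corresponding module two dimensions
lower, plus a degenerate module. In every dimension, then, $[\muev]$
corresponds to the difference of the two points of $S^0$, and $[\muodd]$ to the
fundamental class of $S^1$.

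We never had to know all the irreducible representations, but their list is
easily recovered. In a representation of $\B$ on $\Hi$, the subspace
$\bigoplus_kS^kp\Hi$ is invariant under $S$, $S^*$ and $\iota(\A)$. If the
representation is irreducible, this subspace is $0$ or $\Hi$. In the first case
$p$ acts as $0$, so by \eqref{recover} the representation is one of the
characters $\chi_\lambda$. In the second case it is $\Sigma\rho$, where $\rho$
is the action of $\A$ on $p\Hi$. Moreover, an intertwiner from $\Sigma\rho$ to
$\Sigma\rho'$ commutes with $1\otimes T$ and its adjoint, so it has the form
$R\otimes1$ with $R$ an intertwiner from $\rho$ to $\rho'$. Each step from $d$
to $d+2$ therefore adds exactly one circle of irreducible representations. We
find two points and $n$ circles for $S^{2n}_q$, and $n+1$ circles for
$S^{2n+1}_q$, in agreement with \cite{VS,HS02,HL}.

\end{document}
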